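\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\pa}{\partial}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}

\title[The threshold for inhomogeneous traveling waves]
{A short proof of the regularity threshold for traveling waves of the
inhomogeneous Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Q.~Zhao and W.~Zhao proved that a monotonic shear flow with positive density in a
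periodic channel is a limit of non-sheared traveling waves in
$H^{5/2-\tau}\times H^{3/2-\tau}$, and that under a spectral condition it is not such
a limit in $H^{5/2+\tau}\times H^{3/2+\tau}$. We give short proofs of both theorems.
The first needs no eigenvalue asymptotics and no adjustment of the period, and it also
covers the endpoint $\tau=0$. The second needs no resolvent estimate and no singular
integrals.
\end{abstract}

\maketitle

\section{Introduction}

We consider an ideal incompressible fluid with density $\rho>0$ and velocity
$\uu=(u,v)$ in the channel $\Omega=\BT_{2\pi}\times[-1,1]$:
\begin{equation}\label{euler}
\left\{\begin{aligned}
\pa_t\rho+\uu\cdot\nabla\rho&=0,\\
\rho(\pa_t\uu+\uu\cdot\nabla\uu)+\nabla P&=0,\\
\nabla\cdot\uu=0,\qquad v|_{y=\pm1}&=0.
\end{aligned}\right.
\end{equation}
Every shear flow $\uu=(u(y),0)$, $\rho=\rho(y)$ is a steady solution. Inviscid damping
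is the relaxation of nearby velocity fields to a shear flow. For Gevrey perturbations,
it was proved near the homogeneous Couette flow by Bedrossian and Masmoudi \cite{BM},
and for variable density in \cite{CWZZ,Z}.

A non-sheared traveling wave does not relax, so such waves limit the spaces in which
damping can hold. For Couette flow with constant density, Lin and Zeng \cite{LZ} showed
that they exist in every $H^s$ neighborhood of the velocity when $s<5/2$, and not in
small neighborhoods when $s>5/2$. Sinambela and Zhao \cite{SZ} extended the
construction to a class of monotonic flows. Other structures near Couette flow were
found in \cite{CL,FMM,GLQ}, and the Boussinesq system is treated in \cite{NPP}. For
\eqref{euler} and general monotonic profiles, the threshold was identified by Q.~Zhao
and W.~Zhao \cite{ZZ}. This paper has two aims:
\begin{itemize}
\item[1.] To give simpler proofs of the two theorems of \cite{ZZ}.
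\item[2.] To show that the critical exponents lie on the side of existence.
\end{itemize}

\subsection{Main results}
A traveling wave is a solution of \eqref{euler} of the form
$\uu_s(x-ct,y)$, $\rho_s(x-ct,y)$ with $c\in\BR$. We write $I=(-1,1)$. Smoothness and
$C^k$ regularity are always understood up to the boundary.

\begin{thm}\label{thm:exist}
Let $u\in H^{5/2}(I)$ and $\rho\in H^{3/2}(I)$ satisfy $u(0)=0$ and
$u',\rho\ge c_0>0$. For every $\epsilon>0$, the system \eqref{euler} has a smooth
steady solution $\uu_\epsilon=(u_\epsilon,v_\epsilon)$, $\rho_\epsilon>0$ with
$v_\epsilon\not\equiv0$ and
\[
\|\uu_\epsilon-(u(y),0)\|_{H^{5/2}(\Omega)}
+\|\rho_\epsilon-\rho(y)\|_{H^{3/2}(\Omega)}\le\epsilon .
\]
\end{thm}

We make two comments.
\begin{itemize}
\item This contains \cite[Theorem 1.1]{ZZ}, where $u,\rho\in C^4$ and the distance is
measured in $H^{5/2-\tau}\times H^{3/2-\tau}$ with $\tau>0$. We are not aware of an
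earlier proof of the endpoint case.
\item The minimal period in $x$ can be taken to be $2\pi$; see Remark \ref{rmk:k}.
\end{itemize}

For the second theorem, let $\tilde\Delta=\nabla\cdot(\rho(y)\nabla\,\cdot\,)$ with
Dirichlet conditions. The distorted Rayleigh operator on $L^2(\Omega)$ is
\[
\CR=u(y)\operatorname{Id}-(\rho u')'(y)\,\tilde\Delta^{-1}.
\]

\begin{thm}[{\cite[Theorem 1.2]{ZZ}}]\label{thm:rigid}
Let $u,\rho\in C^3$ satisfy $u',\rho\ge c_0>0$, and suppose that $\CR$ has no
eigenvalue, embedded or not. For every $\tau>0$ there is $\epsilon_0>0$ such that every
traveling wave of \eqref{euler} with
\[
\|\uu_s-(u(y),0)\|_{H^{5/2+\tau}(\Omega)}
+\|\rho_s-\rho(y)\|_{H^{3/2+\tau}(\Omega)}\le\epsilon_0
\]
is a shear flow.
\end{thm}

\begin{rmk}
Our proof uses the spectral assumption only for real eigenvalues whose eigenfunctions
have zero mean in $x$.
\end{rmk}

\subsection{Idea of proof}
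Like \cite{LL,LZ,SZ,ZZ}, we bifurcate from a nearby shear flow that has a neutral mode.
In \cite{LZ,SZ,ZZ} that flow is obtained by adding a bump to the velocity. One then
solves a limiting eigenvalue problem with a Dirac potential and proves that the
eigenvalues converge. The bifurcation parameter is the wave number, so a further
continuity argument across a family of branches is needed to restore the period. We
avoid these steps as follows.

First, we use Yih's classical transformation \cite{Yih}: in a steady flow without
gravity, $\sqrt\rho\,\uu$ solves the homogeneous Euler equations. We may therefore work
with $U=\sqrt\rho\,u$ and the operator $-\pa_y^2+q$, where $q=U''/U$. The profile $U$
need not be monotonic, but only $U/y>0$ matters.

Second, we add the bump to the potential, and recover the velocity from
\[
U_\mu''=(q-\mu b)U_\mu,\qquad b\ge0,\quad \int b=1.
\]
Prescribing the potential first is a device used near Couette flow by Franzoi, Masmoudi
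and Montalto \cite{FMM}. Its advantage here is that the equation for a neutral mode
$\varphi(y)\cos kx$,
\[
-\varphi''+(q+k^2)\varphi=\mu b\varphi,
\]
is a linear eigenvalue problem for $\mu$. One Rayleigh quotient gives $\mu$, and one
test function bounds it. We then bifurcate in $\mu$ itself. The period stays fixed, and
the transversality condition is $\int b\varphi^2\ne0$.

Third, as in \cite{ZZ}, we make $u'$ and $\rho$ constant near $y=0$, and as in
\cite{FMM,ZZ} we define the vorticity function piecewise. We place $b$ away from $y=0$.
The vorticity and the density then remain constant near the stagnation line, and no
compatibility condition has to be checked there.

\subsubsection{Nonexistence above the threshold}
A traveling wave satisfies an identity $(u_s-c)g=F$, where
$g=\nabla\cdot(\rho_s\nabla v_s)$ and $F$ is H\"older continuous in $y$ for almost
every $x$. Since $g$ is integrable, $F$ vanishes where $u_s=c$. This bounds $g$ in some
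$L^p$ with $p>1$, uniformly in $c$, and compactness then produces an eigenfunction of
$\CR$. The Hardy-type bound and the argument by contradiction are adapted from the
treatment of Couette flow in \cite[Section 3]{LZ}. They replace the uniform resolvent
estimate of \cite{ZZ}.

Besides elementary elliptic theory, we use only the Crandall--Rabinowitz theorem and
standard facts on Sobolev spaces. These are stated in the Appendix.

\section{The existence of non-sheared steady flows}

In this section we prove Theorem \ref{thm:exist}.

\subsection{Preparation of the velocity and density}

\begin{lem}\label{lem:flat}
It suffices to prove Theorem \ref{thm:exist} when $u,\rho$ are smooth and
$u''=\rho'=0$ near $y=0$.
\end{lem}

\begin{proof}
We use the classical fact that $C_c^\infty(\BR\setminus\{0\})$ is dense in
$H^{1/2}(\BR)$. Indeed, an element of $H^{-1/2}(\BR)$ that annihilates this space is
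supported at $0$. Its Fourier transform is then a polynomial $p$ with
$\int|p(\xi)|^2(1+|\xi|)^{-1}d\xi<\infty$, so $p=0$.

Extend $u''$ and $\rho'$ to elements of $H^{1/2}(\BR)$, approximate them by functions
in $C_c^\infty(\BR\setminus\{0\})$, and integrate from $0$, keeping the values
$u(0),u'(0),\rho(0)$. The resulting profiles converge to $(u,\rho)$ in
$H^{5/2}(I)\times H^{3/2}(I)$, hence in $C^1\times C^0$. So they eventually satisfy the
hypotheses with $c_0/2$ in place of $c_0$.
\end{proof}

From now on $u,\rho$ are as in Lemma \ref{lem:flat}. Set
\[
U=\sqrt\rho\,u,\qquad a=U'(0),\qquad q=U''/U .
\]
The function $U/y$ is smooth and positive on $[-1,1]$, and $q$ is smooth and vanishes
near $0$. We extend $q$ and $\rho$ smoothly to $\BR$, with $\rho>0$. The next lemma
provides the bump.

\begin{lem}\label{lem:bump}
For $n\ge2$ there are smooth functions $b_n\ge0$, supported in $[\frac1{4n},\frac12]$,
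such that $\int b_n=1$ and $h_n:=yb_n\to0$ in $L^\infty(\BR)\cap H^{1/2}(\BR)$.
\end{lem}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ for $y\le\frac14$ and $\chi=1$
for $y\ge\frac12$. Define
\[
h_n(y)=\frac{\chi(ny)-\chi(y)}{\log n},\qquad b_n(y)=\frac{h_n(y)}y .
\]
Then $\int b_n=\frac1{\log n}\int_1^n\chi(y)\frac{dy}y=1$, and $h_n\to0$ in
$L^\infty\cap L^2$. Since $m=\widehat{\chi'}$ is a Schwartz function,
$|m(\xi/n)-m(\xi)|\le C\min\{|\xi|,1,n/|\xi|\}$. Therefore
\[
\int_\BR|\xi||\hat h_n|^2d\xi
=\frac1{(\log n)^2}\int_\BR\frac{|m(\xi/n)-m(\xi)|^2}{|\xi|}\,d\xi
\le\frac{C}{\log n}.\qedhere
\]
\end{proof}

\subsection{A nearby shear flow with a neutral mode}
Fix an integer $k\ge1$ with $q+k^2\ge0$ on $I$, and define
\begin{equation}\label{min}
\mu_n=\min\Big\{E[\varphi]:\ \varphi\in H_0^1(I),\ \int_Ib_n\varphi^2=1\Big\},
\qquad E[\varphi]=\int_I|\varphi'|^2+(q+k^2)\varphi^2 .
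\end{equation}
The minimum is attained, because $E[\varphi]\ge\|\varphi'\|_{L^2}^2$ and $H_0^1$ embeds
compactly in $L^2$. A minimizer $\varphi_n$ is smooth and satisfies
\begin{equation}\label{mode}
-\varphi_n''+(q-\mu_nb_n)\varphi_n=-k^2\varphi_n,\qquad\varphi_n(\pm1)=0 .
\end{equation}
A fixed $\varphi_0\in C_c^\infty(I)$ equal to $1$ on $[0,\frac12]$ is admissible for
all $n$. Hence
\begin{equation}\label{mubound}
\sup_n|\mu_n|<\infty .
\end{equation}
For $\mu\in\BR$, let $U_{n,\mu}$ be the solution on $\BR$ of the linear problem
\begin{equation}\label{ode}
U_{n,\mu}''=(q-\mu b_n)U_{n,\mu},\qquad U_{n,\mu}(0)=0,\quad U_{n,\mu}'(0)=a .
\end{equation}
It is smooth in $(\mu,y)$.

\begin{lem}\label{lem:close}
As $n\to\infty$, $U_{n,\mu_n}\to U$ in $H^{5/2}(I)$ and $U_{n,\mu_n}/y\to U/y$
uniformly on $[-1,1]$.
\end{lem}

\begin{proof}
The difference $W=U_{n,\mu_n}-U$ satisfies
\begin{equation}\label{W}
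W''=qW-\mu_nh_n\Big(\frac Uy+\frac Wy\Big),\qquad W(0)=W'(0)=0 .
\end{equation}
Put $M(r)=\max_{|y|\le r}|W'(y)|$, so that $|W|\le|W/y|\le M(|y|)$ on $I$. By
\eqref{mubound},
\[
|W''(y)|\le CM(|y|)+C\|h_n\|_{L^\infty},\qquad
M(r)\le C\|h_n\|_{L^\infty}+C\int_0^rM\quad(r\le1),
\]
with $C$ independent of $n$. Gronwall's inequality gives $W\to0$ in $C^2$. Thus
$W/y=\int_0^1W'(sy)\,ds\to0$ in $C^1$. Since $C^1$ functions are multipliers on
$H^{1/2}(I)$, \eqref{W} now gives
$\|W''\|_{H^{1/2}}\le C\|W\|_{C^1}+C\|h_n\|_{H^{1/2}}\to0$.
\end{proof}

Fix any $n$ so large that $U_{n,\mu_n}/y>0$ on $[-1,1]$, and write
\[
b=b_n,\qquad\mu_*=\mu_n,\qquad\varphi=\varphi_n,\qquad
U_\mu=U_{n,\mu},\qquad U_*=U_{\mu_*}.
\]
The following fact is of Sturm type; compare the appendix of \cite{LL}.

\begin{lem}\label{lem:simple}
The only nonpositive Dirichlet eigenvalue of $\CH=-\pa_y^2+q-\mu_*b$ on $I$ is $-k^2$,
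and it is simple.
\end{lem}

\begin{proof}
By \eqref{mode}, $-k^2$ is an eigenvalue. If the claim fails, there are two orthogonal
eigenfunctions with nonpositive eigenvalues. Some combination $\eta\ne0$ of them
vanishes at $0$, and $\int_I\eta\,\CH\eta\le0$. The quotient $\zeta=\eta/U_*$ is smooth
and vanishes at $\pm1$. By \eqref{ode}, $U_*\CH\eta=-(U_*^2\zeta')'$. So
\begin{equation}\label{ground}
\int_I\eta\,\CH\eta=\int_IU_*^2|\zeta'|^2>0,
\end{equation}
a contradiction.
\end{proof}

\subsection{Bifurcation from the modified shear flow}
Let $\Psi_\mu(y)=\int_0^yU_\mu$. Choose $d\in(0,\frac13)$ such that $q=b=\rho'=0$ on
$[-3d,3d]$. On this interval, $U_\mu'=a$ for every $\mu$.

On the compact set $d\le|y|\le1$ we have $\Psi_{\mu_*}'=U_*\ne0$. For such $y$ and for
$(\mu,z)$ near $(\mu_*,0)$, the implicit function theorem gives a smooth function
$Y=Y(\mu,y,z)$ with
\begin{equation}\label{Y}
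\Psi_\mu(Y)=\Psi_\mu(y)+z,\qquad Y(\mu,y,0)=y,\qquad|Y-y|<d .
\end{equation}
Define
\[
(f,R)(\mu,y,z)=
\begin{cases}
\big(U_\mu'(Y),\,\rho(Y)\big),& d\le|y|\le1,\\
\big(a,\,\rho(0)\big),&|y|\le2d .
\end{cases}
\]
The two formulas agree for $d\le|y|\le2d$, so $f$ and $R$ are smooth. Using
$\pa_zY(\mu,y,0)=1/U_\mu(y)$ and \eqref{ode}, we find for all $|y|\le1$ that
\begin{equation}\label{f}
f(\mu,y,0)=U_\mu'(y),\qquad\pa_zf(\mu,y,0)=q(y)-\mu b(y),\qquad R(\mu,y,0)=\rho(y).
\end{equation}
Introduce the spaces
\[
X=\{\phi\in H^4\cap H_0^1(\Omega):\phi\text{ is even in }x\},\qquad
Z=\{\phi\in H^2(\Omega):\phi\text{ is even in }x\}
\]
and the map
\[
\CF(\mu,\phi)=\Delta(\Psi_\mu+\phi)-f(\mu,y,\phi).
\]
By Proposition \ref{prop:sob}(c), $\CF$ is smooth from a neighborhood of $(\mu_*,0)$ in
$\BR\times X$ into $Z$.

\begin{lem}\label{lem:yih}
If $\CF(\mu,\phi)=0$, then
\begin{equation}\label{sol}
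\rho_s=R(\mu,y,\phi),\qquad
\uu_s=\rho_s^{-1/2}\big(U_\mu+\pa_y\phi,\,-\pa_x\phi\big)
\end{equation}
is a smooth steady solution of \eqref{euler}.
\end{lem}

\begin{proof}
By elliptic regularity, $\psi=\Psi_\mu+\phi$ is smooth. The field
$\ww=(w_1,w_2)=(\pa_y\psi,-\pa_x\psi)$ is divergence free and tangent to the walls.
Where $|y|>d$, \eqref{Y} shows that $Y(\mu,y,\phi)$ is locally a function of $\psi$,
and hence so are $\Delta\psi=U_\mu'(Y)$ and $\rho_s=\rho(Y)$. Where $|y|<2d$, both are
constant. Thus
\[
\ww\cdot\nabla\Delta\psi=0,\qquad\ww\cdot\nabla\rho_s=0\qquad\text{in }\Omega .
\]
The first identity says that $\ww\cdot\nabla\ww$ is curl free. Its circulation along
$y=1$ is $\int w_1\pa_xw_1\,dx=0$, so $\ww\cdot\nabla\ww=-\nabla P$ with $P$ periodic
in $x$. The second identity shows that $\uu_s=\rho_s^{-1/2}\ww$ satisfies
$\nabla\cdot\uu_s=0$, $\uu_s\cdot\nabla\rho_s=0$ and
$\rho_s\uu_s\cdot\nabla\uu_s=\ww\cdot\nabla\ww=-\nabla P$.
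\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:exist}}]
By \eqref{f}, $\CF(\mu,0)=0$ and $D_\phi\CF(\mu,0)=\Delta-q+\mu b$. The operator
\[
\CL=D_\phi\CF(\mu_*,0)=\pa_x^2-\CH
\]
is a compact perturbation of the isomorphism $\Delta:X\to Z$, so it is Fredholm of
index zero. A function $\sum_{j\ge0}\phi_j(y)\cos jx$ in $X$ belongs to its kernel
exactly when $\CH\phi_j=-j^2\phi_j$ for all $j\ge0$. By Lemma \ref{lem:simple}, the
kernel is spanned by $\phi_*=\varphi(y)\cos kx$. Since $\CL$ is symmetric, its range is
$L^2$-orthogonal to $\phi_*$. On the other hand,
\[
\int_\Omega\phi_*\,\pa_\mu D_\phi\CF(\mu_*,0)\phi_*=\int_\Omega b\phi_*^2=\pi\ne0 .
\]
Proposition \ref{prop:CR} therefore gives zeros $(\mu(\alpha),\phi(\alpha))$ of $\CF$
with $\mu(\alpha)\to\mu_*$ and $\phi(\alpha)=\alpha\phi_*+o(\alpha)$ in $H^4$ as
$\alpha\to0$.

Let $(\uu_\alpha,\rho_\alpha)$ be the corresponding solutions \eqref{sol}. For small
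$\alpha\ne0$ we have $\pa_x\phi(\alpha)\not\equiv0$, so the vertical velocity is not
identically zero. By \eqref{f} and Proposition \ref{prop:sob},
\[
\uu_\alpha\to(\rho^{-1/2}U_{n,\mu_n},0),\qquad\rho_\alpha\to\rho
\qquad\text{in }H^3(\Omega)\text{ as }\alpha\to0 .
\]
By Lemma \ref{lem:close}, $\rho^{-1/2}U_{n,\mu_n}\to u$ in $H^{5/2}$ as $n\to\infty$.
The theorem follows by taking first $n$ large and then $\alpha\ne0$ small.
\end{proof}

\begin{rmk}\label{rmk:k}
The condition $q+k^2\ge0$ was used only to obtain a minimizer in \eqref{min} and the
bound \eqref{mubound}. For large $n$, both hold for any fixed $k\ge1$. Indeed, let
$\eta\in H_0^1(I)$ with $\eta(0)=0$. The identity in \eqref{ground}, for $U$ and
$-\pa_y^2+q$, gives $E[\eta]\ge\|\eta\|_{L^2}^2$ by density. Also
$E[\eta]\ge\|\eta'\|_{L^2}^2-C\|\eta\|_{L^2}^2$, so $E$ is $H^1$-coercive on such
$\eta$. Writing a general $\varphi\in H_0^1(I)$ as $\eta+\varphi(0)\varphi_0$, we get
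$E[\varphi]\ge\kappa\|\varphi\|_{H^1}^2-C\varphi(0)^2$ for some $\kappa>0$. Moreover,
\[
\varphi(0)^2\le2\int_Ib_n\varphi^2+2\|\varphi'\|_{L^2}^2\int_Ih_n .
\]
Hence $E[\varphi]\ge\frac\kappa2\|\varphi\|_{H^1}^2-2C$ on the constraint set for large
$n$, which suffices. The choice $k=1$ gives solutions of minimal period $2\pi$.
\end{rmk}

\section{Non-existence of traveling waves above the threshold}

Theorem \ref{thm:rigid} rests on the following division lemma, a variant of the
Hardy-type inequality in \cite[Section 3]{LZ}.

\begin{lem}\label{lem:div}
Let $0<\sigma<\frac12$, and let $w\in C^1(\Omega)$ satisfy $\pa_yw\ge\kappa>0$. Suppose
that $wg=F$, where $g\in L^1(\Omega)$, and $F\in H^{1/2+\sigma}(\Omega)$ vanishes on
$y=\pm1$. Then
\[
\|g\|_{L^{1+\sigma}}\le C_\sigma\kappa^{-1}\|F\|_{H^{1/2+\sigma}} .
\]
If in addition $F\in H^1(\Omega)$, then $g\in L^2(\Omega)$.
\end{lem}

\begin{proof}
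By Proposition \ref{prop:sob}(b), $N(x)=\|F(x,\cdot)\|_{C^{0,\sigma}}$ satisfies
$\|N\|_{L^2}\le C_\sigma\|F\|_{H^{1/2+\sigma}}$. For almost every $x$ we have
$N(x)<\infty$, $F(x,\pm1)=0$ and $g(x,\cdot)=(F/w)(x,\cdot)\in L^1(I)$. Fix such an
$x$, and let $y_*$ minimize $|w(x,\cdot)|$ on $[-1,1]$. By monotonicity,
$|w(x,y)|\ge\kappa|y-y_*|$.

We claim that $F(x,y_*)=0$. If $y_*=\pm1$, this is the boundary condition. Otherwise
$w(x,\cdot)$ is a $C^1$ function vanishing at $y_*$, and $F(x,y_*)\ne0$ would
contradict the integrability of $F/w$. It follows that
\[
|g(x,y)|\le\frac{|F(x,y)-F(x,y_*)|}{\kappa|y-y_*|}
\le\kappa^{-1}N(x)|y-y_*|^{\sigma-1}.
\]
Since $(1-\sigma)(1+\sigma)<1$ and $1+\sigma<2$, integration in $y$ and then in $x$
proves the estimate. If $F\in H^1$, Hardy's inequality applied to the middle term gives
$\|g(x,\cdot)\|_{L^2}\le2\kappa^{-1}\|\pa_yF(x,\cdot)\|_{L^2}$, so $g\in L^2(\Omega)$.
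\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rigid}}]
We may assume $\tau\le\frac12$. Put $\sigma=\tau/2$ and $p=1+\sigma$. For small
$\epsilon_0$, Sobolev embedding gives $\uu_s\in C^1$ and $\pa_yu_s,\rho_s\ge c_0/2$. It
suffices to show that $v_s\equiv0$. Indeed, then $\pa_xu_s=0$ and
$(u_s-c)\pa_x\rho_s=0$, and $u_s-c$ vanishes for at most one $y$.

Let $J=\rho_s\big((u_s-c)\nabla v_s-v_s\nabla u_s\big)$. By incompressibility, the
momentum equation reads $\nabla P=(J_2,-J_1)$. Hence $\nabla\cdot J=0$, that is,
\begin{equation}\label{wave}
(u_s-c)\nabla\cdot(\rho_s\nabla v_s)=v_s\nabla\cdot(\rho_s\nabla u_s).
\end{equation}
This identity is also the starting point in \cite{ZZ}. Both sides belong to $L^2$,
because $H^{3/2+\tau}$ is an algebra.

If the theorem fails, there are traveling waves $(u_n,v_n,\rho_n)$, with speeds $c_n$
and $v_n\not\equiv0$, that converge to $(u,0,\rho)$ in the stated norms. Set
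\[
V_n=\frac{v_n}{\|\nabla v_n\|_{L^2}},\qquad
g_n=\nabla\cdot(\rho_n\nabla V_n),\qquad
Q_n=\nabla\cdot(\rho_n\nabla u_n).
\]
Then $V_n$ is bounded in $H_0^1$, $Q_n\to Q:=(\rho u')'$ in $H^{1/2+\tau}$, and
\eqref{wave} becomes
\begin{equation}\label{waven}
(u_n-c_n)g_n=Q_nV_n .
\end{equation}
By Proposition \ref{prop:sob}(a), $Q_nV_n$ is bounded in $H^{1/2+\sigma}$. It vanishes
on the walls, so $g_n$ is bounded in $L^p$ by Lemma \ref{lem:div}. Along a subsequence,
\[
g_n\rightharpoonup g\ \text{ in }L^p,\qquad
V_n\rightharpoonup V\ \text{ in }H_0^1,\qquad
V_n\to V\ \text{ in }L^r\text{ for all }r<\infty .
\]
Since $\rho_n\to\rho$ uniformly, $g=\tilde\Delta V$. Moreover $g\ne0$, because
\[
\frac{c_0}2\le\int_\Omega\rho_n|\nabla V_n|^2=-\int_\Omega g_nV_n
\longrightarrow-\int_\Omega gV .
\]
The speeds are bounded, since otherwise \eqref{waven} would force $g_n\to0$ in $L^2$
along a subsequence. So we may assume $c_n\to c\in\BR$, and \eqref{waven} gives
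\[
(u-c)g=QV .
\]
As $Q\in C^1$, we have $QV\in H_0^1$, and Lemma \ref{lem:div} shows that $g\in L^2$.
Thus $\CR g=cg$. Finally, incompressibility and the wall condition give
$\int v_n\,dx=0$ for every $y$, so $V$ and $g$ have zero mean in $x$. This contradicts
the spectral assumption.
\end{proof}

\appendix
\section{Standard results}

\begin{prop}[{Crandall--Rabinowitz \cite[Theorem 1.7]{CR}}]\label{prop:CR}
Let $X,Z$ be Banach spaces, and let $\CF$ be a $C^2$ map from a neighborhood of
$(\mu_*,0)\in\BR\times X$ into $Z$ with $\CF(\mu,0)=0$. Suppose that the kernel of
$\CL=D_\phi\CF(\mu_*,0)$ is spanned by $\phi_*\ne0$, that the range of $\CL$ has
codimension one, and that $\pa_\mu D_\phi\CF(\mu_*,0)\phi_*$ is not in this range. Then
there is a continuous curve $(\mu(\alpha),\phi(\alpha))$ of zeros of $\CF$, defined for
small $|\alpha|$, with $\mu(0)=\mu_*$ and $\phi(\alpha)=\alpha\phi_*+o(\alpha)$ in $X$.
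\end{prop}

The following facts can be found in \cite{BH,LM,RS}.

\begin{prop}\label{prop:sob}
\leavevmode
\begin{itemize}
\item[(a)] If $0\le s\le\min\{s_1,s_2\}$ and $s_1+s_2-s>1$, then multiplication is
bounded from $H^{s_1}(\Omega)\times H^{s_2}(\Omega)$ to $H^s(\Omega)$.
\item[(b)] For $0<\sigma<\frac12$, there are continuous embeddings
\[
H^{1/2+\sigma}(\Omega)\subset L^2\big(\BT_{2\pi};H^{1/2+\sigma}(I)\big)
\subset L^2\big(\BT_{2\pi};C^{0,\sigma}[-1,1]\big).
\]
\item[(c)] Let $G(\mu,y,z)$ be smooth for $|y|\le1$ and $(\mu,z)$ near $(\mu_*,0)$.
Then $(\mu,\phi)\mapsto G(\mu,y,\phi)$ is smooth from a neighborhood of $(\mu_*,0)$ in
$\BR\times H^4(\Omega)$ into $H^4(\Omega)$.
\end{itemize}
\end{prop}

\end{document}
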